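\documentclass[twoside,12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Resonance in the Amann--Zehnder theorem]
{Resonance in the Amann--Zehnder theorem for $p$-Laplace problems}
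\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cingolani, Degiovanni and Vannella proved an Amann--Zehnder theorem for the $p$-Laplace and $p$-area operators, assuming either nonresonance at infinity or the divergence of $pG(s)-g(s)s$. We replace this divergence by a one-sided bound and an unboundedness condition on the primitive. Strictly between two minimax eigenvalues, we show that no condition is needed for almost every lower order perturbation. We also prove that nonresonance cannot simply be omitted there: for $p<2$ close to $2$, the conclusion fails for a smooth autonomous equation in a convex planar domain.
\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Amann and Zehnder~\cite{AZ} concerns the Dirichlet problem for $-\Delta u=g(u)$, with $g(0)=0$. It gives a nontrivial solution if an eigenvalue of $-\Delta$ separates the slopes of $g$ at zero and at infinity, and the slope at infinity is not an eigenvalue. We study the role of the last assumption in the problem
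\begin{equation}\label{eq:P}
\begin{cases}
-\dvg\bigl[(\kappa^2+|\nabla u|^2)^{\frac{p-2}{2}}\nabla u\bigr]=g(u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subseteq\R^N$ is a bounded open set of class $C^{1,\alpha}$, $p>1$, $\kappa\ge0$, and $g\in C^1(\R)$ satisfies
\begin{itemize}
\item[$(a)$] $g(0)=0$ and $g(s)/(|s|^{p-2}s)\to\lambda\in\R$ as $|s|\to\infty$.
\end{itemize}
The solutions are the critical points in $W^{1,p}_0(\Omega)$ of
\[
f(u)=\int_\Omega\Psi_{p,\kappa}(\nabla u)-\int_\Omega G(u),\qquad
\Psi_{p,\kappa}(\xi)=\tfrac1p\bigl[(\kappa^2+|\xi|^2)^{p/2}-\kappa^p\bigr],
\]
where $G(s)=\int_0^sg$. We also set
\[
H(s)=G(s)-\frac\lambda p|s|^p,\qquad K(s)=pG(s)-g(s)s .
\]

Let $\lambda_1\le\lambda_2\le\dots$ be the minimax eigenvalues of $-\Delta_p$ defined by the $\Z_2$-cohomological index, and let $\lambda_0=-\infty$. Let $m(f,0)$ and $m^*(f,0)$ be the suprema of the dimensions of the subspaces of $W^{1,2}_0(\Omega)$ on which
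\[
\kappa^{p-2}\int_\Omega|\nabla u|^2-g'(0)\int_\Omega u^2
\]
is negative definite and negative semidefinite, respectively. Here $0^0=1$, and both numbers are $0$ if $\kappa=0$ and $p<2$. If $\lambda$ lies between $\lambda_{m_\infty}$ and $\lambda_{m_\infty+1}$, the crossing of an eigenvalue is expressed by
\begin{equation}\label{eq:cross}
m_\infty\notin[m(f,0),m^*(f,0)].
\end{equation}

Extending~\cite{CD}, Cingolani, Degiovanni and Vannella \cite[Theorems 1.1 and 1.2]{CDV} obtained a nontrivial solution from~\eqref{eq:cross} in three cases:
\begin{itemize}
\item $\lambda$ is not an eigenvalue of $-\Delta_p$;
\item $K(s)\to-\infty$ as $|s|\to\infty$;
\item $K(s)\to+\infty$ as $|s|\to\infty$, and $p\le2$ or $\kappa=0$.
\end{itemize}
See~\cite{Bor} for versions for systems, and~\cite{DR} for resonant problems under Landesman--Lazer conditions.

When $\lambda_{m_\infty}<\lambda<\lambda_{m_\infty+1}$, the saddle geometry of $f$ follows from $(a)$ alone, and these assumptions serve only for compactness. One may therefore ask whether they are needed at all. It has recently been shown that the sequence $(\lambda_m)$ need not exhaust the spectrum: see Bobkov~\cite{Bob}, Fern\'andez Bonder, Pinasco and Salort~\cite{FPS}, and Fern\'andez Bonder and Pinasco~\cite{FP}. So the question is not empty.

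We first weaken the assumption on $K$.

\begin{thm}\label{thm:one}
Assume $(a)$,
\begin{equation}\label{eq:unb}
\limsup_{s\to+\infty}\ \min\{|H(s)|,|H(-s)|\}=+\infty,
\end{equation}
and one of the following:
\begin{itemize}
\item[$(c_-)$] $K$ is bounded from above, and $\lambda_{m_\infty}<\lambda\le\lambda_{m_\infty+1}$;
\item[$(c_+)$] $K$ is bounded from below, $p\le2$ or $\kappa=0$, and $\lambda_{m_\infty}\le\lambda<\lambda_{m_\infty+1}$.
\end{itemize}
If \eqref{eq:cross} holds, then \eqref{eq:P} has a nontrivial solution.

If $\Omega$ is connected and $\lambda$ is none of the $\lambda_m$, then \eqref{eq:unb} may be replaced by the assumption that $H$ is unbounded.
\end{thm}

\begin{rem}
If $K\to\pm\infty$, then $H\to\pm\infty$ by \cite[Proposition 7.3]{CDV}. Hence Theorem~\ref{thm:one} contains \cite[Theorem 1.2]{CDV}. It also allows $K$ to vanish outside an arbitrarily sparse sequence of intervals. Condition~\eqref{eq:unb} is that of Ahmad, Lazer and Paul~\cite{ALP}, required only along a sequence.
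\end{rem}

Next we keep $\lambda$ fixed, possibly an eigenvalue, and assume nothing on $H$ and $K$.

\begin{thm}\label{thm:ae}
Assume $(a)$ and $\lambda_{m_\infty}<\lambda<\lambda_{m_\infty+1}$.
\begin{itemize}
\item[(i)] Let $\gamma\in C^1(\R)$ satisfy $\gamma(0)=\gamma'(0)=0$, and let $\gamma(s)=o(|s|^{p-1})$ and $\int_0^s\gamma\to+\infty$ as $|s|\to\infty$. If \eqref{eq:cross} holds, then for almost every $t\in\R$ problem \eqref{eq:P}, with $g+t\gamma$ in place of $g$, has a nontrivial solution.
\item[(ii)] If $p>2$, then \eqref{eq:P} has a nontrivial solution for almost every $\kappa>0$ for which \eqref{eq:cross} holds.
\end{itemize}
\end{thm}

This suggests that $(a)$ and \eqref{eq:cross} might always suffice strictly between two minimax eigenvalues. Our last result, which takes up most of the paper, shows that they do not.

\begin{thm}\label{thm:no}
For every sufficiently small $q>0$ there is $p_0\in\,]1,2[$ with the following property. For all $p\in\,]p_0,2[$ and $\kappa>0$ there are a smooth bounded convex domain $\Omega\subseteq\R^2$ and $g\in C^\infty(\R)$ satisfying $(a)$ such that
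\[
\lambda_2<\lambda<\lambda_3,\qquad m(f,0)=m^*(f,0)=1,
\]
and $u=0$ is the only solution of \eqref{eq:P}. Moreover, $H(s)$ and $K(s)$ tend to $\mp\infty$ as $s\to\pm\infty$, and both are $O(|s|^q)$.
\end{thm}

Thus nonresonance cannot be deleted from \cite[Theorem 1.1]{CDV}, nor replaced by $|K|\to\infty$. The one-sided bound in Theorem~\ref{thm:one} cannot be relaxed to any power growth, and the exceptional set in Theorem~\ref{thm:ae}(i) can be nonempty. We do not know whether there are such examples with $p>2$.

The example rests on the fact that $r^pt^3-r^qt$ has no critical point with $r>0$ when $3q\ne p$. We construct a degenerate eigenfunction along which $f$ has this form, $r$ being the amplitude. The saddle points predicted by Morse theory are then lost at infinity. As in~\cite{Bob,FPS}, we start from a double eigenvalue of $-\Delta$ and differentiate the Rayleigh quotient with respect to $p$. Here the expansion has to be carried to third order along the eigenspace.

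Section~\ref{sec:saddle} contains the abstract result behind Theorems~\ref{thm:one} and~\ref{thm:ae}. Sections~\ref{sec:dom}, \ref{sec:fin} and~\ref{sec:eig} provide the domain, the nonlinearity and the eigenfunction for Theorem~\ref{thm:no}. The three theorems are proved in Section~\ref{sec:proofs}.

\section{A saddle theorem with a parameter}\label{sec:saddle}

Let $X=W^{1,p}_0(\Omega)$, with $\|u\|=\|\nabla u\|_p$. We use Alexander--Spanier cohomology over $\Z_2$. We write $f^c=\{f\le c\}$, and $C_m(f,0)=H^m(f^c,f^c\setminus\{0\})$ with $c=f(0)$. Under $(a)$ the following facts are known.
\begin{itemize}
\item[(F1)] If $0$ is an isolated critical point of $f$, then $C_m(f,0)=\{0\}$ for $m\notin[m(f,0),m^*(f,0)]$; see \cite[Theorem 2.8]{CDV}.
\item[(F2)] The map $f'$ is of class $(S)_+$; see \cite[Section 7]{CDV}. Hence bounded Palais--Smale sequences have convergent subsequences, also after a completely continuous perturbation of $f'$.
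\item[(F3)] Let $\lambda_m<\lambda_{m+1}$, and set
\[
X_-=\{\|u\|^p\le\lambda_m\|u\|_p^p\},\qquad X_+=\{\|u\|^p\ge\lambda_{m+1}\|u\|_p^p\},
\]
with $X_-=\{0\}$ if $m=0$. For $r>0$ let $D_\pm=X_\pm\cap\{\|u\|\le r\}$ and $S_\pm=X_\pm\cap\{\|u\|=r\}$. Then the restriction $H^m(X,X\setminus X_+)\to H^m(D_-,S_-)$ is not zero; see \cite[Theorems 2.7, 2.8 and 3.2]{DL}.
\end{itemize}

The next result combines the monotonicity trick of Struwe~\cite{St} and Jeanjean~\cite{Je} with critical groups.

\begin{prop}\label{prop:saddle}
Let $f_t\in C^1(X)$, $t\in[t_0,t_1]$, satisfy the Palais--Smale condition on bounded sets. Let $\cP:X\to[0,\infty[$ be such that $f_t-f_{t'}\ge(t'-t)\cP$ for $t<t'$. Assume that there are $a,b,r$ such that, for all $t$,
\begin{equation}\label{eq:geom}
\sup_{S_-}f_t<a<\inf_{D_+}f_t,\qquad \sup_{D_-}f_t<b<\inf_{S_+}f_t,
\end{equation}
and that all the sets $\{f_t\le b,\ \cP\le M\}$ are bounded.

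Then the following holds for almost every $t$: if $0$ is the only critical point of $f_t$ in $f_t^{-1}([a,b])$, then $C_m(f_t,0)\ne\{0\}$.
\end{prop}

\begin{proof}
Let $O=X\setminus S_+$. The set $X_+\setminus S_+$ is the disjoint union of $D_+\setminus S_+$ and $X_+\setminus D_+$. Both are closed in $O$, and the second misses $D_-$. By (F3) and the Mayer--Vietoris sequence, the restriction $H^m(O,X\setminus D_+)\to H^m(D_-,S_-)$ is not zero.

Let $U=\{f_{t_0}<a\}$. Call a set $Y$ with $U\subseteq Y\subseteq O$ \emph{essential} if the restriction $H^m(O,X\setminus D_+)\to H^m(Y,U)$ is not zero, and put
\[
c(t)=\inf\bigl\{c\in[a,b]:\ \{f_t<c\}\text{ is essential}\bigr\}.
\]
By \eqref{eq:geom} we have $a<c(t)<b$. The function $c(\cdot)$ is nonincreasing. Let $t$ be an interior point where it is differentiable, let $c=c(t)$ and $M>|c'(t)|$, and suppose that the assertion fails at $t$.

For small $\delta>0$ the set $Y=\{f_{t-\delta}<c+M\delta\}$ is essential. On $Y\cap\{f_t\ge c\}$ we have $\cP\le M$ and $f_t<c+M\delta$. Hence this set lies in a ball $\{\|u\|<R\}$ independent of $\delta$. There is $\nu>0$ such that $\|f_t'(u)\|\ge\nu$ when $R\le\|u\|\le R+1$ and $c\le f_t(u)\le b$.

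Follow a pseudogradient flow along which $f_t$ decreases at unit rate, with speed at most $2/\|f_t'\|$, and stop at level $c$. If $2M\delta<\nu$, the trajectories starting in $Y\cap\{f_t\ge c\}$ stay in $\{\|u\|\le R+1\}$, where the Palais--Smale condition holds. The proof of the second deformation lemma \cite[Theorem I.3.2]{Ch} therefore deforms $Y$ into $f_t^c$, within $O$ and keeping $U$ fixed. So $f_t^c$ is essential.

If $f_t(0)=c$, then $C_m(f_t,0)=\{0\}$ and the exact sequence of the triple show that $f_t^c\setminus\{0\}$ is essential. In any case we have an essential subset of $f_t^c$ with no critical point at level $c$. A pseudogradient flow deforms it into $\{f_t<c\}$, which is thus essential. On pairs of open sets our cohomology is dual to singular homology, whose chains have compact support. Hence $\{f_t<c'\}$ is essential for some $c'<c$, a contradiction.
\end{proof}

\section{The choice of the domain}\label{sec:dom}

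Let $D$ be the unit disc, with polar coordinates $(r,\phi)$, and let $T(x_1,x_2)=(-x_1,x_2)$. For a Dirichlet eigenfunction $v$ of $-\Delta$ with eigenvalue $\mu$, set
\[
\cS(v)=\int\bigl(\mu v^2\log|v|-|\nabla v|^2\log|\nabla v|\bigr),\qquad
\cQ(v)=2\int\bigl((\partial_2v)^2-(\partial_1v)^2\bigr).
\]
Both are homogeneous of degree two on the eigenspace.

\begin{prop}\label{prop:dom}
There is a smooth bounded convex $T$-invariant domain $\Omega\subseteq\R^2$ whose second eigenvalue $\mu$ has a two-dimensional eigenspace $E$, with the following properties. The $L^2$ unit circle of $E$ is $e_\theta=e_0\cos\theta+e_{\pi/2}\sin\theta$, with $e_\theta\circ T=e_{\pi-\theta}$, and for some $A_0,B_0\in\R$ and $\theta_0\in\,]0,\pi/6[$:
\begin{itemize}
\item[(i)] each $e_\theta$ has exactly four critical points in $\overline\Omega$, all nondegenerate: a positive maximum, a negative minimum, and the two ends of the nodal line. Locally in $\theta$,
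\begin{equation}\label{eq:normal}
e_\theta\circ\psi_\theta=\omega_\theta\,x_1(1-|x|^2),
\end{equation}
where the diffeomorphisms $\psi_\theta:\overline D\to\overline\Omega$ and the functions $\omega_\theta>0$ are smooth in $(\theta,x)$;
\item[(ii)] $\cQ(e_\theta)=q_0-q_1\cos2\theta$ with $q_1>0$;
\item[(iii)] $P(\theta)=|\{e_\theta>0\}|$ satisfies $P'<0$ on $[-\theta_0,\theta_0]$;
\item[(iv)] $F(\theta)=\cS(e_\theta)+A_0\cQ(e_\theta)-B_0$ is smooth, even and $\pi$-periodic. It is negative on $[0,\theta_0[$, positive on $]\theta_0,\pi/2]$, and
\[
F(\theta_0)=F'(\theta_0)=F''(\theta_0)=0<F'''(\theta_0).
\]
\end{itemize}
\end{prop}

\begin{proof}
We take $\Omega=\{r<1+\sigma V(\phi)\}$ with $\sigma>0$ small and
\[
V=\sin3\phi\pm\cos m\phi,
\]
where $m\ge12$ is a multiple of $6$ to be chosen. The domain is invariant under $T$ and under the rotation by $2\pi/3$, so the second eigenvalue stays double. We choose $e_0$ odd and $e_{\pi/2}$ even under $T$, smooth in $\sigma$, so that for $\sigma=0$ the function $e_\theta$ is a positive multiple of $J_1(\sqrt\mu\,r)\cos(\phi-\theta)$.

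For $\sigma=0$ the critical points are as in (i). Moreover, the quotient of $e_\theta$ by a boundary defining function vanishes simply along an arc transversal to the boundary. Both properties persist for small $\sigma$. This gives (i), with smooth dependence on $\sigma$ as well. For $\sigma=0$, Rellich's identity gives $\cQ(e_\theta)=-\int_{\partial D}(\partial_\nu e_\theta)^2\cos2\phi$, and (ii) follows by symmetry and continuity.

By \eqref{eq:normal}, $P$ and $\int e_\theta^2\log|e_\theta|$ are smooth in $(\sigma,\theta)$. So is $\int|\nabla e_\theta|^2\log|\nabla e_\theta|$. Indeed, take polar coordinates $(\rho,\varphi)$ at a critical point, after flattening the boundary if necessary. Then $|\nabla e_\theta|^2/\rho^2$ is a smooth positive function of $(\rho,\varphi,\sigma,\theta)$.

A dot will denote $\partial_\sigma$ at $\sigma=0$. For $v=e_\theta$ we have $\dot\mu=0$, $(\Delta+\mu)\dot v=0$, and $\dot v=-V\partial_\nu v$ on $\partial D$. By linearity and symmetry, a term $\cos j(\phi-\phi_0)$ of $V$ contributes $c_j\cos j(\theta-\phi_0)$ to $\dot\cS$ and $d_j\cos j(\theta-\phi_0)$ to $\dot P$. Since $\cS(e_\theta)$ is $\pi$-periodic and $P(\theta)+P(\theta+\pi)=|\Omega|$, we have $c_3=d_m=0$. To compute the other coefficients, take $v=e_0$ and $V=\cos j\phi$. Then $\dot v$ is a positive multiple, independent of $j$, of
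\begin{equation}\label{eq:vdot}
\sum_{l=j\pm1}\frac{J_l(\sqrt\mu\,r)}{J_l(\sqrt\mu)}\cos l\phi .
\end{equation}

\emph{Step 1: $d_3<0$.} We have
\[
d_3=\int_{-\pi/2}^{\pi/2}\cos3\phi\,d\phi+\int_{D\cap\{x_1=0\}}\frac{\dot v}{|\nabla v|}.
\]
The first term is $-2/3$. On $]0,\sqrt\mu]$ the functions $J_2,J_4$ are positive, and $J_4/J_2$ increases because $(x(J_4'J_2-J_4J_2'))'=12J_2J_4/x$. So $\dot v\le0$ on $\{x_1=0\}$ by \eqref{eq:vdot}.

\emph{Step 2: $c_m\ne0$ for infinitely many multiples $m$ of $6$.} Put $\ell=\log|\nabla v|$. Since $\int\nabla v\cdot\nabla\dot v=\mu\int v\dot v$,
\[
c_m=-\int_{\partial D}(\partial_\nu v)^2\ell\,V+2\int_D\bigl(\mu v\dot v\log|v|-\ell\,\nabla v\cdot\nabla\dot v\bigr).
\]
Integrate by parts, use $2\nabla\ell\cdot\nabla v=(\Delta+\mu)(v\ell)-v\Delta\ell$, and apply Green's formula. The boundary terms cancel, and
\[
c_m=\langle\mathcal D,\dot v\rangle,\qquad \mathcal D=2\mu v(\log|v|-\ell)-v\Delta\ell,
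\]
where $\Delta\ell$ is a distribution near the interior critical points. Away from the critical points we have the planar identity
\[
\Delta\ell=\dvg\bigl(\Delta v\,\nabla v/|\nabla v|^2\bigr)=-\mu\dvg\bigl(v\nabla v/|\nabla v|^2\bigr).
\]
Solve $-(\Delta+\mu)W=\mathcal D$ with zero boundary values in a thin annulus $\{r_0<r<1\}$. By \eqref{eq:vdot}, $\dot v$ and its derivatives are exponentially small in $m$ on compact subsets of $D$. So, up to an exponentially small term,
\[
c_m=\int_0^{2\pi}b(\phi)\cos m\phi\,d\phi,\qquad b=\partial_\nu W\,\partial_\nu v\big|_{r=1}.
\]
The function $b$ is even, $\pi$-periodic, and smooth except possibly at $\pm\pi/2$. It suffices to show that it is not smooth there. Then its average under the rotations by multiples of $\pi/3$ is not smooth either, so the coefficients in question cannot decay exponentially.

Use the conformal coordinates $x=\pi/2-\phi$, $y=-\log r$, and write $x+iy=\rho\exp(i\varphi)$. Then $v=\gamma xy(1+O(\rho))$ with $\gamma\ne0$, and $\dvg(v\nabla v/|\nabla v|^2)=\cos^22\varphi+O(\rho)$. Hence
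\[
-\bigl(\partial_x^2+\partial_y^2+\mu\exp(-2y)\bigr)W
=2\mu\gamma\,xy\log\rho+\rho^2\Theta(\sin2\varphi)+O(\rho^{5/2}),
\]
with $\Theta$ H\"older continuous. Every continuous function of $\sin2\varphi$ is orthogonal to $\sin4\varphi$ on $[0,\pi]$. So it equals $-U''-16U$ for some $U$ with $U(0)=U(\pi)=0$. Since $\Delta(\rho^2xy\log\rho)=12xy\log\rho+8xy$, we can choose $U$ so that
\[
W+\tfrac16\mu\gamma\rho^2xy\log\rho-\rho^4U(\varphi)
\]
vanishes on $\{y=0\}$ and solves the same equation with right-hand side $O(\rho^{5/2})$. By the pointwise Schauder estimate at the origin, its gradient is a polynomial up to $O(\rho^{7/2})$. Therefore $b$ is the sum of a nonzero multiple of $x^4\log|x|$, a polynomial and $O(x^4)$. This proves Step 2.

\emph{Step 3.} Fix such an $m=2n\ge12$, and choose the sign in $V$ so that
\[
\cS(e_\theta)=\mathrm{const}-\sigma|c_m|\,\bigl(T_n(y)+O(\sigma)\bigr),\qquad y=\cos2\theta .
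\]
Here $T_n$ is the Chebyshev polynomial. The remainder is smooth, even and $\pi$-periodic in $\theta$, so it is $O(\sigma)$ in $C^3([-1,1])$ as a function of $y$.

We have $T_n'(\cos\psi)=n\sin n\psi/\sin\psi$. So $T_n'$ attains its minimum on $[0,1]$ only where $\pi/n<\psi\le3\pi/(2n)$, and this minimum is at most $-n$. The minimum point $y_0$ is unique and nondegenerate, because $T_n'$ has only real simple zeros. Thus $T_n$ minus its tangent line at $y_0$ has a zero of order three at $y_0$, and has the sign of $y-y_0$ on $[0,1]$. It is negative on $[-1,0]$ too, where the tangent line is at least $ny_0-1>1$.

These properties persist under small $C^3$ perturbations, with $y_0$ replaced by the nearby inflection point $\cos2\theta_0$. By (ii), subtracting the tangent line amounts to choosing $A_0$ and $B_0$. This gives (iv), with $\theta_0\le\pi/8+o(1)$. Finally $P'=\sigma(3d_3\cos3\theta+O(\sigma))$, which gives (iii).
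\end{proof}

\section{The finite dimensional problem}\label{sec:fin}

We fix $\Omega$ as in Proposition~\ref{prop:dom} and write $e=e_{\theta_0}$, $e'=e_{\theta_0+\pi/2}$. By \eqref{eq:normal}, as $q\to0$ the functions $\int(e_\theta^+)^q$ and $\int(e_\theta^-)^q$ tend in $C^1$ to $P$ and $|\Omega|-P$. We fix any $q\in\,]0,1/2]$ so small that
\begin{equation}\label{eq:q}
\partial_\theta\int(e_\theta^+)^q<0<\partial_\theta\int(e_\theta^-)^q\qquad\text{for }|\theta|\le\theta_0 .
\end{equation}
For $a>0$ let
\[
H_\infty(s)=\frac{a(s^+)^q-(s^-)^q}{q},\qquad h_\infty=H_\infty'.
\]
Let $h_1$ be the product of $h_\infty$ and a fixed smooth function which vanishes near $0$ and equals $1$ for $|s|\ge1$. Fix $h_0\in C_c^\infty(]-1,1[)$ with $sh_0(s)\ge0$, $h_0'(0)=1$ and $\int_\R h_0=1$. For a large constant $L$ put
\begin{equation}\label{eq:h}
h=Lh_0+h_1,\qquad H_i(s)=\int_0^sh_i\quad(i=0,1).
\end{equation}
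In this section $a=\int(e^-)^q/\int(e^+)^q$. Then $M(\theta)=\int H_\infty(e_\theta)$ satisfies $M(\theta_0)=0$, and $M'<0$ on $[-\theta_0,\theta_0]$.

\begin{prop}\label{prop:fin}
If $L$ is large enough, the function
\[
\Phi(re_\theta)=\tfrac12r^2F(\theta)+\int_\Omega(LH_0+H_1)(re_\theta)
\]
has no critical point in $E\setminus\{0\}$.
\end{prop}

\begin{proof}
Otherwise there are critical points $re_\theta$, $r>0$, along a sequence $L\to\infty$. By the symmetry $T$ we may assume $|\theta|\le\pi/2$. For bounded $r$ we have $r\partial_r\Phi\ge(cL-C)r^2$, so $r\to\infty$.

Use \eqref{eq:normal} to change variables before differentiating, and note that $|\{|e_\theta|\le1/r\}|\le Cr^{-1}\log r$. The equations $\partial_r\Phi=\partial_\theta\Phi=0$ give
\begin{gather}
-CLr^{-1}\log r\le r^2F+qr^qM\le Cr^{-1}\log r,\label{eq:rad}\\
\tfrac12r^2F'=-L(P'+o(1))-r^q(M'+o(1)).\label{eq:ang}
\end{gather}
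The upper bound in \eqref{eq:rad} uses $sh_0(s)\ge0$. It shows that the limit points of $\theta$ lie in $[-\theta_0,\theta_0]$. Then \eqref{eq:ang} gives $r^2F'\ge c(L+r^q)$. In particular $L\le Cr^2$, so $F(\theta)\to0$ by \eqref{eq:rad}. Since $F'\le0$ near $-\theta_0$, we get $t=\theta-\theta_0\to0$.

Now $F=(\frac13+o(1))tF'$, and $F'$ is comparable to $t^2$. By \eqref{eq:ang}, $qr^q|M|\le(\frac q2+o(1))r^2|t|F'$. As $q\le\frac12$, it follows that
\[
|r^2F+qr^qM|\ge c\,r^2(F')^{3/2}\ge c\,r^{-1}(L+r^q)^{3/2}\ge c\,Lr^{q/2-1}.
\]
This contradicts \eqref{eq:rad}.
\end{proof}

\section{A degenerate eigenfunction}\label{sec:eig}

In this section $p=2-\eps$, where $\eps>0$ is small, and limits are taken as $\eps\to0$. Constants do not depend on $\eps$. The letter $\delta$ denotes an arbitrarily small fixed positive number; constants and the required smallness of $\eps$ may depend on it. We now write $\|\cdot\|$ for the norm of $W^{1,2}_0$ and $\|\cdot\|_*$ for the dual norm. Orthogonality is meant in $L^2$, and we recall that $L^{1+\delta}\subseteq W^{-1,2}$ in the plane. We use the $C^{1,\alpha}$ estimates of~\cite{Li}, whose constants are uniform for $p\in[3/2,2]$ and $\kappa\in[0,1]$.

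For $|A-A_0|\le1$ we work on the image of $\Omega$ under the area preserving map
\[
(x_1,x_2)\mapsto\bigl((1+\eps A)x_1,\ x_2/(1+\eps A)\bigr).
\]
We identify functions on the two domains by this map, and take derivatives in the stretched domain. This changes the Dirichlet integral by $\eps A\cQ+O(\eps^2)$. Hence, if $v\to v_0\in E$ in $C^1$, $v=0$ on the boundary, and $k,k'\to0$, then for $\eta\in E$
\begin{multline}\label{eq:first}
\frac1\eps\int\Bigl[(k^2+|\nabla v|^2)^{-\eps/2}\nabla v\cdot\nabla\eta-\mu(k'^2+v^2)^{-\eps/2}v\eta\Bigr]\\
=\tfrac12\bigl\langle(\cS+A\cQ)'(v_0),\eta\bigr\rangle+o(1).
\end{multline}
For a vector or a scalar $\xi$ we put $\ba(\xi)=|\xi|^{-\eps}\xi$.

Fix $y_1>0$ so that $F'(\theta)>0$ and $\sin2\theta>0$ when $\theta=\theta_0+\arctan y$ and $0<|y|\le y_1$. For $|y|\le y_1$ consider the Dirichlet problem
\begin{equation}\label{eq:proj}
-\Delta_pv=\lambda'\ba(v)+\alpha e',\qquad\int ve=1,\qquad\int ve'=y,
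\end{equation}
in the unknown $(v,\lambda',\alpha)\in C^1(\overline\Omega)\times\R^2$. For $\eps=0$ its only solution is $(e+ye',\mu,0)$, and this solution is nondegenerate. We only consider solutions in a fixed large ball. They converge to $(e+ye',\mu,0)$, uniformly in $y$ and $A$. By \eqref{eq:first} with $\eta=\partial_\theta e_\theta$,
\begin{equation}\label{eq:alpha}
\alpha/\eps=\tfrac12(1+y^2)\bigl[F'(\theta)+2q_1(A-A_0)\sin2\theta\bigr]+o(1).
\end{equation}
Inverting $-\Delta_p$ turns \eqref{eq:proj} into a compact fixed point problem of degree $\pm1$. By Leray--Schauder continuation in $y$ we obtain:
\begin{itemize}
\item[$(*)$] if, for a given $A$, all solutions with $y=y'$ have $\alpha<0$ and all solutions with $y=y''$ have $\alpha>0$, then some solution has $\alpha=0$.
\end{itemize}

By \eqref{eq:alpha} and $(*)$, solutions with $\alpha=0$ exist for each fixed $A$ slightly less than $A_0$, when $\eps$ is small. Let $A_\eps$ be the \emph{largest} $A$ for which there is one, and let $(z,\lambda,0)$ be such a solution. From now on $A=A_\eps$. By \eqref{eq:alpha} and \eqref{eq:first},
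\begin{equation}\label{eq:z}
A_\eps\to A_0,\qquad z\to e\ \text{ in }C^1,\qquad\lambda=\mu+\eps(B_0+o(1)).
\end{equation}

\begin{lem}\label{lem:between}
In the stretched domain, $\lambda_2<\lambda<\lambda_3$.
\end{lem}

\begin{proof}
The argument is as in \cite[Theorem 3.1]{FPS}. Let $Y$ be spanned by $e_0$ and a first eigenfunction of $-\Delta$ in $\Omega$. Maximizing the Rayleigh quotient of $-\Delta_p$ on $Y$ gives $\lambda_2\le\mu+\eps(B_0+F(0)+o(1))$.

Every symmetric set of index at least $3$ meets $Y^\perp$, so $\lambda_3$ is at least the minimum of the quotient on $Y^\perp$. Normalized minimizers solve the eigenvalue equation up to a bounded element of $Y$. Along subsequences they therefore converge in $C^1$ to a multiple of $e_{\pi/2}$. Their Rayleigh quotient for $-\Delta$ in $\Omega$ is at least $\mu$, whence $\lambda_3\ge\mu+\eps(B_0+F(\pi/2)+o(1))$. Since $F(0)<0<F(\pi/2)$, the claim follows from \eqref{eq:z}.
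\end{proof}

Near each interior critical point of $e$ choose a local extremum of $z$. Near each boundary critical point choose a zero of $\partial_\nu z$. Let $d$ be the distance from these four points.

The doubling argument in the next proof is akin to the one in~\cite{FPS}. The idea of following the quadratic part of a solution through the scales comes from~\cite{ASW}.

\begin{lem}\label{lem:z}
We have $|\nabla z|\ge c\,d^{1+\delta}$ and $|D^2z|\le C|\nabla z|/d$, and $z\to e$ in $C^2$ away from the critical points of $e$. For every fixed $s\in\,]0,1[$ and small $\eps$,
\begin{equation}\label{eq:int}
\int\bigl(|z|^{-s}+|\nabla z|^{-2s}\bigr)\le C .
\end{equation}
\end{lem}

\begin{proof}
Away from the critical points of $e$, Schauder estimates apply. Let $x_0$ be one of the four points, and set
\[
S(\rho)=\sup_{B_\rho(x_0)}|z-z(x_0)|,\qquad z_\rho(x)=\frac{z(x_0+\rho x)-z(x_0)}{S(\rho)},
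\]
where balls are intersected with the domain.

\emph{Step 1.} For $e$ we have $S(\rho/2)>S(\rho)/5$ on some interval $]0,\rho_0]$. We claim that the same holds for $z$. Otherwise take the largest $\rho\le\rho_0$ with equality, along a sequence $\eps\to0$. Then $\rho\to0$, and $|z_\rho|\le C(1+|x|)^{\log_25}$ for $|x|\le\rho_0/\rho$.

In the boundary case, $-\Delta_pz_\rho=\lambda\rho^p\ba(z_\rho)\to0$. In the interior case, $\Delta_pz_\rho$ is a constant times $1+o(1)$, and the constant is bounded by comparison with radial solutions. So a subsequence converges in $C^1_{loc}$. The limit either is harmonic in a half-plane and zero on its boundary, or has constant Laplacian in $\R^2$. It has less than cubic growth and vanishes at $0$ with its gradient. Hence it is a nonzero quadratic form, and $S(\rho/2)/S(\rho)\to1/4$. This contradiction proves the claim.

The same argument now shows that, whenever $\eps,\rho\to0$, a subsequence of $z_\rho$ tends to a nonzero quadratic form. In the boundary case this form is harmonic, hence nondegenerate.

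\emph{Step 2.} We show that the form is definite in the interior case. This uses $p<2$. Let $x_0$ be the minimum point; the maximum is treated in the same way. Put
\[
m(\rho)=\bigl(\lambda|z(x_0)|^{p-1}\rho^\eps\bigr)^{1/(1-\eps)},\qquad
U(x)=\frac{z(x_0+\rho x)-z(x_0)}{\rho^2m(\rho)},
\]
so that $\Delta_pU=1+O(\rho)$ on bounded sets. Identify $\R^2$ with $\mathbb C$, and define
\[
k(\rho)=\frac1\pi\int_{|x|=1}(\partial_1U+i\partial_2U)\,x\,d\varphi .
\]
A quadratic form with Laplacian $1$ has gradient $\frac12(x+k\bar x)$, with $k$ given by this integral. It is definite exactly when $|k|<1$. If $U$ is $C^2$ near the unit circle, the second Fourier coefficient of the Laplacian in polar coordinates gives
\begin{equation}\label{eq:k}
\rho k'(\rho)=\frac1\pi\int_{|x|=1}\Delta U\;x^2\,d\varphi-\frac{\eps}{1-\eps}\,k(\rho).
\end{equation}

For $e$ we have $|k(\rho)|+\sqrt\rho<k_1$ on $]0,\rho_0]$ with some $k_1<1$, after decreasing $\rho_0$. If this fails for $z$, take again the largest $\rho$ with equality; then $\rho\to0$. We have $z_\rho=c_\rho U$ with $c_\rho$ bounded. Moreover $c_\rho$ stays away from $0$, since otherwise the limit of $z_\rho$ would have zero trace and zero traceless part. After a rotation, therefore, $\nabla U\to\frac12(x+k_1\bar x)$. By Schauder estimates, $U$ converges in $C^2$ near the unit circle. There, with $n=\nabla U/|\nabla U|$,
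\begin{align*}
\Delta U&=\eps D^2U[n,n]+(1+O(\rho))|\nabla U|^\eps\\
&=1+\eps\bigl(D^2U[n,n]+\log|\nabla U|\bigr)+O(\eps^2+\rho).
\end{align*}
In the limit,
\[
D^2U[n,n]=\frac12+\frac{k_1}2\operatorname{Re}\frac{x^2+k_1}{1+k_1x^2},\qquad
\log|2\nabla U|=\operatorname{Re}\log(1+k_1x^2).
\]
Their coefficients of $\cos2\varphi$ are $\frac12k_1(1-k_1^2)$ and $k_1$. So \eqref{eq:k} yields
\[
\rho\frac{d}{d\rho}\bigl(|k|+\sqrt\rho\bigr)=\eps\bigl(\tfrac12k_1(1-k_1^2)+o(1)\bigr)+\tfrac12\sqrt\rho+O(\rho)>0,
\]
contrary to the maximality of $\rho$. Hence $|k|<k_1$ at all small scales, and all the limit forms are definite.

\emph{Step 3.} By compactness and Schauder estimates, for small $\eps$ and $\rho$ we have $|\nabla z_\rho|\ge c$ and $|D^2z_\rho|\le C$ on $\{|x|=1\}$, and $S(\rho/2)\ge2^{-2-\delta}S(\rho)$. This gives the pointwise bounds, and the bound for $|\nabla z|^{-2s}$.

Cover the domain by balls $B$ of radius $cd$, with boundedly many for each dyadic value of $d$. If $c$ is small, in each ball some directional derivative of $z$ is at least $c\,d^{1+\delta}$. The domain is convex, so integration along lines gives $\int_B|z|^{-s}\le Cd^{2-s(2+\delta)}$. This is summable for small $\delta$.
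\end{proof}

Now set
\[
\cA(v)=-\Delta_pv-\lambda\ba(v),\qquad
\cL\eta=-\dvg\bigl(D\ba(\nabla z)\nabla\eta\bigr)-\lambda\ba'(z)\eta .
\]
The operator $\cL$ is symmetric, and $\cA(z)=\cL z=0$.

For each $s\in\,]2,\infty[$, the operator $|\nabla z|^\eps\cL:W^{1,s}_0\to W^{-1,s}$ tends to $-\Delta-\mu$ in norm. Indeed, its principal coefficients are $I+O(\eps)$. Its first order coefficients are $O(\eps/d)$, and are controlled by Hardy's inequality in $W^{1,s'}_0$, since $s'<2$. Finally, $(|\nabla z|/|z|)^\eps\to1$ in every $L^t$ with $t<\infty$, by \eqref{eq:int}.

The map $(w,\psi)\mapsto(-\Delta-\mu)w-\psi$ is an isomorphism from $(W^{1,s}_0\cap E^\perp)\times E$ onto $W^{-1,s}$. Hence there are $\zeta\in e'+E^\perp$ and $\psi\in E$ with
\begin{equation}\label{eq:zeta}
\cL\zeta=|\nabla z|^{-\eps}\psi,\qquad\psi\to0,\qquad\zeta\to e'\ \text{ in every }W^{1,s}_0,\ s<\infty .
\end{equation}

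For vectors or scalars let $\bn(\xi,\eta)=\eps^{-1}[\ba(\xi+\eta)-\ba(\xi)-D\ba(\xi)\eta]$. Then
\begin{gather*}
\cA(z+\eta)=\cL\eta+\eps\cN(\eta),\\
\cN(\eta)=-\dvg\bn(\nabla z,\nabla\eta)-\lambda\bn(z,\eta).
\end{gather*}
For fixed $\gamma\in\,]0,1]$ and $\gamma'\in\,]0,1[$ we have
\begin{equation}\label{eq:n}
|\bn(\xi,\eta)-\bn(\xi,\eta')|\le C|\xi|^{-\gamma-\eps}(|\eta|+|\eta'|)^{\gamma+\gamma'}|\eta-\eta'|^{1-\gamma'}.
\end{equation}
By homogeneity it suffices to check this for $|\xi|=1$. Then, uniformly for small $\eps$, the map $\bn(\xi,\cdot)$ is H\"older continuous of exponent $1-\gamma'$ on bounded sets. Its gradient is $O(|\eta|)$ for $|\eta|\le\frac12$ and $O(\log|\eta|)$ for $|\eta|\ge2$. This proves \eqref{eq:n}.

Combine \eqref{eq:n} with \eqref{eq:int}, \eqref{eq:zeta} and H\"older's inequality. The choice $\gamma=1-\delta$, $\eta'=0$ gives
\begin{equation}\label{eq:n1}
\|\bn(\nabla z,t\nabla\zeta)\|_2\le C|t|^{2-\delta},\qquad\|\bn(z,\eta)\|_*\le C\|\eta\|^{2-\delta}.
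\end{equation}
The choice $\gamma=2/5$, $\gamma'=1/10$ gives, for $\varphi=z$ and for $\varphi=\zeta$,
\begin{equation}\label{eq:n2}
|\langle\cN(\eta)-\cN(\eta'),\varphi\rangle|\le C(\|\eta\|+\|\eta'\|)^{1/2}\|\eta-\eta'\|^{9/10}.
\end{equation}

In the rest of this section, $v\in C^1(\overline\Omega)$ vanishes on the boundary and satisfies $\int ve=1$. We decompose it as
\begin{equation}\label{eq:dec}
v=z+t\zeta+w,\qquad t=\int(v-z)e',\qquad w\in E^\perp .
\end{equation}

\begin{lem}\label{lem:w}
If $\eps$ and $\|v-e\|_{C^1}$ are small, then
\[
\|w\|\le C\bigl(\|\cA(v)-t\cL\zeta\|_*+\eps|t|^{2-\delta}\bigr).
\]
\end{lem}

\begin{proof}
Otherwise the expression in parentheses is $o(\|w\|)$ along a sequence with $\eps\to0$ and $v\to e$. Let $\mathbb A=\int_0^1D\ba(\nabla v-s\nabla w)\,ds$. Then
\begin{multline*}
-\dvg(\mathbb A\nabla w)-\lambda\ba'(z)w\\
=\cA(v)-t\cL\zeta+\eps\dvg\bn(\nabla z,t\nabla\zeta)+\eps\lambda\bn(z,v-z).
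\end{multline*}
By \eqref{eq:n1}, the right-hand side is $o(\|w\|)$ in $W^{-1,2}$.

Away from the critical points of $e$, the matrix $\mathbb A$ is bounded and tends to $I$ in measure. So any weak limit of $w/\|w\|$ solves $-\Delta w_0=\mu w_0$ outside a finite set, hence in all of $\Omega$. Since $w_0\in E^\perp$, it is zero. Testing with $w$ we then get $\int\mathbb A\nabla w\cdot\nabla w=o(\|w\|^2)$.

Where $|t\nabla\zeta|\le1/\eps$ we have $\mathbb A\ge\frac12I$, because $\eps^\eps\to1$. Elsewhere $|\nabla w|\le2|t\nabla\zeta|\le2\eps t^2|\nabla\zeta|^2$, and the $L^2$ norm of this function is $O(\eps t^2)=o(\|w\|)$. Thus $\|w\|=o(\|w\|)$, which is absurd.
\end{proof}

\begin{lem}\label{lem:ker}
We have $\cL\zeta=0$.
\end{lem}

\begin{proof}
Let $\nu=\langle\cL\zeta,\zeta\rangle$, so that $\nu\to0$. Since $\psi\in E$ and $\langle\cL\zeta,z\rangle=0$, \eqref{eq:zeta} gives $\|\cL\zeta\|_2\le C|\nu|$.

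Consider any solution of \eqref{eq:proj} with $A=A_\eps$ and $y=\int ze'+t$, where $|t|\le\eps$. It satisfies
\[
(\lambda'-\lambda)\ba(v)+\alpha e'=\cA(v)=t\cL\zeta+\cL w+\eps\cN(v-z).
\]
Put $\Lambda=|\lambda'-\lambda|+|\alpha|+|t\nu|$. Lemma~\ref{lem:w} gives $\|w\|\le C(\Lambda+|t|^{7/5})$. Testing with $z$ and $\zeta$ and using \eqref{eq:n2}, we find
\[
|\lambda'-\lambda|+|\alpha-t\nu|\le o(1)\Lambda+C|t|^{7/5}.
\]
So $|\alpha-t\nu|\le\frac12|t\nu|+C|t|^{7/5}$ for small $\eps$.

Fix such an $\eps$ and suppose $\nu\ne0$. For a small $t>0$, all solutions with $y=\int ze'\pm t$ have $\pm\alpha\nu>0$. By compactness this remains true for $A$ slightly larger than $A_\eps$. Then $(*)$ contradicts the maximality of $A_\eps$.
\end{proof}

\begin{thm}\label{thm:cubic}
Suppose that $v\to e$ in $C^1$ and that $\cR=\eps^{-1}\cA(v)$ tends to $0$ in $W^{-1,2}$. Put $\tau=|t|+\|\cR\|_*^{1/2}$ and $c_0=F'''(\theta_0)/4>0$. Then $\|w\|\le C\eps\tau^{2-\delta}$, and
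\[
\langle\cR,\zeta\rangle=c_0t^2+o(\tau^2),\qquad\langle\cR,v\rangle=\tfrac23c_0t^3+o(\tau^3).
\]
\end{thm}

\begin{proof}
The bound on $w$ follows from Lemmas~\ref{lem:w} and~\ref{lem:ker}. We claim that
\begin{equation}\label{eq:joint}
t^{-2}\langle\cN(t\zeta),\zeta\rangle\to c_0\qquad\text{as }(\eps,t)\to(0,0).
\end{equation}

We first show that the joint limit exists. The function $t^{-2}\bn(\nabla z,t\nabla\zeta)\cdot\nabla\zeta$ converges in measure. By \eqref{eq:n} it is dominated by $C|\nabla z|^{-1-\eps}|\nabla\zeta|^3$, which is bounded in $L^{3/2}$. So its integral converges by Vitali's theorem.

For the other term, take a smooth $\chi$ which vanishes near the interior critical points of $e$ and equals $1$ near the zero set of $e$ in $\overline\Omega$. On the support of $1-\chi$ the function $z$ stays away from zero, and there is no difficulty. Put $Y=\chi\nabla z/|\nabla z|^2$ and
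\[
\bp(s,\eta)=(p-1)\eta^2\int_0^1(1-\vartheta)\frac{|s+\vartheta\eta|^{-\eps}-1}{\eps}\,d\vartheta .
\]
Then $\partial_s\bp=\bn$. For bounded arguments, $|\bp|\le C\eta^2|s|^{-\delta}$ and $|\partial_\eta\bp|\le C|\eta||s|^{-\delta}$. On the support of $\chi$ we have $|\zeta|\le Cd^{1/2}$, $|Y|\le Cd^{-1-\delta}$ and $|\dvg Y|\le Cd^{-2-\delta}$. So we may integrate by parts:
\[
\int\chi\,\bn(z,t\zeta)\zeta=-\int\Bigl[\bp(z,t\zeta)\dvg(\zeta Y)+t\,\partial_\eta\bp(z,t\zeta)\,\zeta\,Y\cdot\nabla\zeta\Bigr].
\]
Divided by $t^2$, the last integrand converges in measure. It is dominated by $C|z|^{-\delta}(d^{-1/2-\delta}+d^{-\delta}|\nabla\zeta|)$, which is bounded in $L^2$. Hence the joint limit exists.

To compute it, let $\eps\to0$ first, and put $\Gamma(t)=\frac12\cS(e+te')$. For fixed $t$, $\langle\cN(t\zeta),\zeta\rangle$ tends to $\Gamma'(t)$ minus an affine function of $t$. So the joint limit is $\Gamma'''(0)/2$. Since $\Gamma$ differs from $\frac12(1+t^2)F(\theta_0+\arctan t)$ by a quadratic polynomial, \eqref{eq:joint} follows.

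Since $\cL\zeta=0$, we have $\langle\cR,\zeta\rangle=\langle\cN(t\zeta+w),\zeta\rangle$. By \eqref{eq:n2}, omitting $w$ causes an error $O(\tau^{1/2+9(2-\delta)/10})=o(\tau^2)$. This proves the first expansion.

Let $\cE(v)=\frac1p\int(|\nabla v|^p-\lambda|v|^p)$ and $v_t=z+t\zeta$. We have $\cE(z)=0$ and $\cA(v_t)=\eps\cN(t\zeta)$, so \eqref{eq:joint} gives $\cE(v_t)=\eps(c_0/3+o(1))t^3$. By the convexity of $|\cdot|^p$ and \eqref{eq:n1},
\begin{align*}
|\cE(v)-\cE(v_t)|&\le\bigl(\|\cA(v)\|_*+\|\cA(v_t)\|_*+\lambda\|\ba(v)-\ba(v_t)\|_*\bigr)\|w\|\\
&\le C\eps^2\tau^{4-2\delta}.
\end{align*}
Since $\eps\langle\cR,v\rangle=p\,\cE(v)$, the second expansion follows.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

In the first two proofs we use the notation of Section~\ref{sec:saddle}, with $m=m_\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\varsigma=\pm1$ in case $(c_\pm)$, and choose $C_0$ so that $K_0=\varsigma K+pC_0\ge0$. Since $(H/s^p)'=-K/s^{p+1}$,
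\begin{equation}\label{eq:HK}
\varsigma H(s)+C_0=s^p\int_s^\infty K_0(\sigma)\sigma^{-p-1}\,d\sigma\qquad(s>0),
\end{equation}
and similarly for $s<0$. So $(\varsigma H+C_0)/|s|^p$ is nonnegative and nonincreasing in $|s|$ on each half-line. By \eqref{eq:unb} there are $r_n,M_n\to\infty$ with
\begin{equation}\label{eq:Hlow}
\varsigma H(s)+C_0\ge M_n|s/r_n|^p\qquad\text{for }|s|\le r_n .
\end{equation}

\emph{The geometry.} Consider $(c_+)$. By $(a)$, $f$ is coercive and bounded from below on $X_+$. On $X_-$ we have
\[
f(u)\le\tfrac1p\bigl(\|u\|^p-\lambda\|u\|_p^p\bigr)-\int H(u)\le C .
\]
If $v_n\in X_-$ and $\|v_n\|=1$, a subsequence converges a.e.\ to some $v\in X\setminus\{0\}$. The set $\{0<|v|<1\}$ has positive measure. So \eqref{eq:Hlow} and Fatou's lemma give $f(r_nv_n)\to-\infty$.

In case $(c_-)$ the roles of the two cones are exchanged, and we use $p\Psi_{p,\kappa}(\xi)\ge|\xi|^p-\kappa^p$. If $v_n\in X_+$, $\|v_n\|=1$ and $f(r_nv_n)\le C$, then $\lambda\|v_n\|_p^p\to1$. So again $v\ne0$, and \eqref{eq:Hlow} gives a contradiction. In both cases $f$ satisfies \eqref{eq:geom} for some $a,b,r$, which we fix.

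\emph{A penalization.} We penalize large values of $u$, in the spirit of~\cite{MP}. By \eqref{eq:HK} and \eqref{eq:unb}, the means of $K_0$ over $[0,\rho]$ and over $[-\rho,0]$ are both unbounded as $\rho\to\infty$. Choose $\rho_n^\pm\to\infty$ at which they exceed $n^2$. Put $R_n^\pm=n\rho_n^\pm$ and
\[
\cJ_n(u)=\int_\Omega\Bigl[\Bigl(\frac{u^+}{R_n^+}\Bigr)^p+\Bigl(\frac{u^-}{R_n^-}\Bigr)^p\Bigr],\qquad
\cP_n=\bigl((\cJ_n-1)^+\bigr)^2 .
\]
For large $n$, $\cP_n$ vanishes on $\{\|u\|\le r\}$.

Suppose that \eqref{eq:P} has only the trivial solution. Apply Proposition~\ref{prop:saddle} to $f+\varsigma t\cP_n$, $t\in[1,2]$, reversing the parameter if $\varsigma=1$. By (F1), for some $t_n$ there is a critical point $u_n\ne0$ at a level $c_n\in[a,b]$. Necessarily $\cJ_n(u_n)>1$. Testing the equation with $u_n$ gives
\begin{multline*}
\int_\Omega\varsigma K(u_n)+pt_n\bigl(\cJ_n(u_n)^2-1\bigr)\\
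=\varsigma\int_\Omega\bigl[\kappa^2(\kappa^2+|\nabla u_n|^2)^{\frac{p-2}2}-\kappa^p\bigr]-\varsigma pc_n ,
\end{multline*}
where the last integral is absent if $\kappa=0$. The right-hand side is bounded from above in both cases. Hence
\begin{equation}\label{eq:Kb}
1<\cJ_n(u_n)\le C,\qquad\int_\Omega K_0(u_n)\le C .
\end{equation}
In particular, $u_n$ solves \eqref{eq:P} up to a term $o(1)|u_n|^{p-1}$.

Along a subsequence there are a sign, say $+$, and one of the finitely many components $\Omega'$ of $\Omega$ such that $\|u_n^+\|_{L^p(\Omega')}$ is comparable to $R_n^+$. By the $L^\infty$ and $C^{1,\alpha}$ estimates, a subsequence of $u_n/\|u_n\|_{L^p(\Omega')}$ tends in $C^1(\overline{\Omega'})$ to an eigenfunction $v$ with eigenvalue $\lambda$.

If $v\le0$, then $v<0$ by the strong maximum principle, so $|\Omega'\cap\{u_n>0\}|\to0$. Testing with $u_n^+$ and using Poincar\'e's inequality on sets of small measure, we find that $u_n^+$ is bounded in $W^{1,p}_0(\Omega')$. This is false, so $v^+\ne0$.

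It follows that $|\nabla u_n|\le CR_n^+$ in $\Omega'$, and $|\Omega'\cap\{u_n>s\}|\ge c$ for $0<s<cR_n^+$. By the coarea formula and the isoperimetric inequality, for large $n$,
\[
\int_\Omega K_0(u_n)\ge\frac{c}{R_n^+}\int_{\Omega'}K_0(u_n)|\nabla u_n|
\ge\frac{c}{R_n^+}\int_0^{\rho_n^+}K_0\ge c\,n .
\]
This contradicts \eqref{eq:Kb}.

Finally, let $\Omega$ be connected and $\lambda_m<\lambda<\lambda_{m+1}$. Then \eqref{eq:geom} follows from $(a)$. If $H$ is unbounded, say on $[0,\infty[$, define $R_n^+$ as above and take $R_n^-=R_n^+$. Then $\|u_n\|_p$ is comparable to $R_n^+$. The limit $v$ changes sign because $\lambda\ne\lambda_1$, and the last estimate applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ae}]
We let the parameter range over a compact interval. In (i), let $\Gamma(s)=\int_0^s\gamma$, $\cP(u)=\int(\Gamma(u)-\min\Gamma)$ and $f_t=f-t\cP$. In (ii) we have $\partial_\kappa\Psi_{p,\kappa}(\xi)\ge c(|\xi|^{p-2}-C)^+$, and we take $t=-\kappa$ and $\cP(u)=c\int(|\nabla u|^{p-2}-C)^+$. In both cases \eqref{eq:geom} follows from $(a)$.

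Suppose that $f_t(u_n)\le b$, $\cP(u_n)\le M$ and $\|u_n\|\to\infty$. The first bound shows that a subsequence of $v_n=u_n/\|u_n\|$ has a weak limit $v\ne0$. In (i), Fatou's lemma then gives $\cP(u_n)\to\infty$. In (ii), the second bound gives $\nabla v_n\to0$ in measure, so $v=0$. Both conclusions are contradictory, so the sets $\{f_t\le b,\ \cP\le M\}$ are bounded. The theorem follows from Proposition~\ref{prop:saddle} and (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
We use the notation of Section~\ref{sec:eig} and the stretched domain with $A=A_\eps$. Multiplying $u$ by a constant changes $\kappa$ arbitrarily, so it suffices to treat $\kappa=\eps$. Define
\[
a=\frac{\int(z^-)^q}{\int(z^+)^q},\qquad
\beta^2=\frac{\int|\nabla z|^{-\eps}}{\lambda\int|z|^{-\eps}} .
\]
Then $a$ tends to the value used in Section~\ref{sec:fin}, and $\beta^2\to1/\mu$. With $h$ given by \eqref{eq:h}, let
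\[
g(s)=\lambda(\beta^2\kappa^2+s^2)^{-\eps/2}s-\eps h(s).
\]
The constant $L$ is large and independent of $\eps$.

Condition $(a)$ holds, and $\lambda_2<\lambda<\lambda_3$ by Lemma~\ref{lem:between}. Up to bounded functions, $H=-\eps H_\infty$ and $K=-\eps(p-q)H_\infty$. Moreover $\kappa^{\eps}g'(0)=\mu-\eps(L+O(1))$, and the second eigenvalue of $-\Delta$ is $\mu+O(\eps)$. As $\eps\to0$, the implied constants are independent of $L$. So $m(f,0)=m^*(f,0)=1$ if $L$ is large.

Suppose that there are solutions $u\ne0$ along a sequence $\eps\to0$. They are bounded by standard regularity. Put $r=\|u\|_\infty$, $v=u/r$, $\rho=\max\{\kappa,r\}$, $k_1=\kappa/\rho$ and $k_2=r/\rho$. Then
\begin{multline*}
-\dvg\bigl[(k_1^2+k_2^2|\nabla v|^2)^{-\eps/2}\nabla v\bigr]\\
=\lambda(\beta^2k_1^2+k_2^2v^2)^{-\eps/2}v-\eps\rho^\eps\,h(rv)/r .
\end{multline*}
The last term is $O(\eps)$. So $v$ is bounded in $C^{1,\alpha}$; if $r<\kappa$, one first estimates $k_2v$ and then uses linear theory. Along a subsequence, $v\to v_0\in E\setminus\{0\}$ in $C^1$, and $r$ has a limit in $[0,\infty]$.

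\emph{Case 1: $r\to0$.} Here $\rho^\eps\to1$ and $h(rv)/r\to Lv_0$. Test with $v_0$ and divide by $\eps$, as in \eqref{eq:first}. Since $\max\{k_1,k_2\}=1$, we get $L\le C_1$, where $C_1$ depends only on $\Omega$, $A_0$ and $B_0$. We choose $L>C_1$.

\emph{Case 2: $r\to r_0\in\,]0,\infty[$.} By \eqref{eq:first} and \eqref{eq:z}, $r_0v_0$ is a critical point of $\Phi$. This contradicts Proposition~\ref{prop:fin}.

\emph{Case 3: $r\to\infty$.} Now \eqref{eq:first} shows that $v_0$ is a critical point of $\frac12r^2F(\theta)$, so $F$ vanishes in its direction. After composing with $T$ and redefining $r$ and $v$, we may write
\[
u=\varsigma rv,\qquad\varsigma=\pm1,\qquad r\to\infty,\qquad\int ve=1,\qquad v\to e\ \text{ in }C^1 .
\]
Decompose $v$ as in \eqref{eq:dec}. Put $k=\kappa/r$ and
\[
\bb_k(\xi)=\eps^{-1}\bigl[|\xi|^{-\eps}-(k^2+|\xi|^2)^{-\eps/2}\bigr]\xi .
\]
The equation becomes
\begin{equation}\label{eq:R}
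\cR=\eps^{-1}\cA(v)=-\dvg\bb_k(\nabla v)-\lambda\bb_{\beta k}(v)-\varsigma r^{1-p}h(\varsigma rv).
\end{equation}
We shall use the elementary bounds $|h(s)|\le C(1+|s|)^{q-1}$ and
\begin{gather}
|\bb_k(\xi)|\le Ck^{1-\eps}\min\{1,k/|\xi|\},\label{eq:b1}\\
\Bigl|\frac{\bb_k(\xi')\cdot\xi'}{k^2}-\frac{|\xi|^{-\eps}}2\Bigr|
\le C(k^{-\eps}+|\xi|^{-\eps})\min\Bigl\{1,\frac{k+|\xi'-\xi|}{|\xi|}\Bigr\}.\label{eq:b2}
\end{gather}
In particular $\|\cR\|_*\to0$, so Theorem~\ref{thm:cubic} applies and $\|v-z\|\le C\tau$. Set
\[
\omega=r^{(q-p)/2},\qquad\bar\tau=\tau+\omega .
\]
Then $k\le1/r\le\omega^{1+q/2}$. We fix a small $\delta<q/4$, so that
\begin{equation}\label{eq:small}
r^{\eps-1}\,\bar\tau^{1-2\delta}=o(\bar\tau^2).
\end{equation}

\emph{The size of $t$.} Let $\Sigma_0=\{|v|\le|z|/2\}$ and $\Sigma_1=\{|\nabla v|\le|\nabla z|/2\}$. By \eqref{eq:int} and H\"older's inequality,
\begin{gather*}
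|\Sigma_0|\le C\int\Bigl|\frac{v-z}{z}\Bigr|^{1-\delta}\le C\tau^{1-\delta},\\
|\Sigma_1|\le C\int\Bigl(\frac{|t\nabla\zeta|}{|\nabla z|}\Bigr)^{2-\delta}
+C\int\Bigl(\frac{|\nabla w|}{|\nabla z|}\Bigr)^{1-\delta}\le C\tau^{2-3\delta}.
\end{gather*}
Bound the minimum in \eqref{eq:b1} by $1$ on these sets, and by $(k/|\xi|)^{1-\delta}$ outside them. We obtain
\[
\|\bb_k(\nabla v)\|_2+\|\bb_{\beta k}(v)\|_{1+\delta}+r^{1-p}\|h(\varsigma rv)\|_{L^{1+\delta}(\Sigma_0)}
\le Cr^{\eps-1}\bar\tau^{1-2\delta}.
\]
Outside $\Sigma_0$, the function $r^{1-q}h(\varsigma rv)$ is dominated by $C|z|^{q-1}$, which is bounded in $L^{1+2\delta}$. So this part tends to $h_\infty(\varsigma e)$ in $L^{1+\delta}$. By \eqref{eq:R} and \eqref{eq:small},
\[
\cR=-\omega^2\varsigma\,h_\infty(\varsigma e)+o(\bar\tau^2)\qquad\text{in }W^{-1,2}.
\]
It follows that $\bar\tau\le C(|t|+\omega)$. The first expansion in Theorem~\ref{thm:cubic} now gives
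\begin{equation}\label{eq:one}
c_0t^2=B\omega^2+o(t^2+\omega^2),\qquad
B=-\partial_\theta\int H_\infty(\varsigma e_\theta)\Big|_{\theta=\theta_0},
\end{equation}
where $B$ is computed with the limit value of $a$. By \eqref{eq:q}, $B$ has the sign of $\varsigma$. Hence $\varsigma=1$, and $|t|$ and $\bar\tau$ are comparable to $\omega$.

\emph{The radial equation.} Test \eqref{eq:R} with $v$. By \eqref{eq:b2} and \eqref{eq:int}, the first two terms contribute
\[
\frac{k^2}2\Bigl(\int|\nabla z|^{-\eps}-\lambda\beta^2\int|z|^{-\eps}\Bigr)+O(k^{2-\eps}\omega^{1-\delta}).
\]
This is $o(\omega^3)$, by the choice of $\beta$.

The function $r^{1-q}h(rv)v-qH_\infty(v)$ is $O(r^{-q})=O(\omega^q)$. It vanishes outside $\Sigma_0\cup\{|z|\le2/r\}$, a set of measure $O(\omega^{1-\delta})$. So its integral is $o(\omega)$. Finally, $\int H_\infty(z)=0$ by the choice of $a$, and
\[
|H_\infty(v)-H_\infty(z)-h_\infty(z)(v-z)|\le C|z|^{q/2-1}|v-z|^{1+q/2}.
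\]
Since $\|w\|=o(\omega)$, this gives $\int H_\infty(v)=-Bt+o(\omega)$. Altogether $\langle\cR,v\rangle=qB\omega^2t+o(\omega^3)$, and the second expansion in Theorem~\ref{thm:cubic} reads
\[
\tfrac23c_0t^3=qB\omega^2t+o(\omega^3).
\]
Together with \eqref{eq:one} this forces $q=2/3$, whereas $q\le1/2$.

All three cases are impossible. Hence, for small $\eps$, the only solution is $u=0$.
\end{proof}

\end{document}
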